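\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\IPC{\mathbf{IPC}}
\newcommand\CPC{\mathbf{CPC}}
\newcommand\KP{\mathbf{KP}}
\newcommand\Inq{\mathbf{Inq}}
\newcommand\Fr[1]{#1\text-\mathrm F}
\newcommand\CF[1]{#1\text-\mathrm{CF}}
\newcommand\sys[1]{#1\text-P}
\newcommand\psp{\mathrm{PSPACE}}
\newcommand\np{\mathrm{NP}}
\newcommand\two{\mathbf2}
\newcommand\du{\mathrm d}
\newcommand\rt{\mathrm r}
\newcommand\fii{\varphi}
\newcommand\bez{\smallsetminus}
\DeclareMathOperator\Dec{Dec}
\DeclareMathOperator\Itp{Itp}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Obs}[Thm]{Observation}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{On the complexity of the disjunction property\\in the Kreisel--Putnam logic}
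\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the disjunction property in the Kreisel--Putnam logic~$\KP$. Given a Frege or extended
Frege proof of $\fii_0\lor\fii_1$ in~$\KP$, finding a provable disjunct is $\psp$-complete, whereas for intuitionistic
logic it takes polynomial time. The same holds for inquisitive logic. A proof of a disjunct can be computed in time
exponential only in the number of different negations to which the Kreisel--Putnam axiom is applied, and this
dependence is necessary under the exponential time hypothesis. If both disjuncts are negations, the problem is
equivalent to interpolation for the corresponding classical proof system. We also show, with no complexity
assumptions, that the Kreisel--Putnam axiom shortens proofs of some intuitionistic tautologies exponentially.
\end{abstract}

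\section{Introduction}\label{sec:intro}

Proof complexity studies the lengths of proofs, and along with them, what can be computed from a proof. The two
subjects are linked: if every short proof of a statement yields an efficient solution to a hard problem, the statement
has no short proof. In classical logic ($\CPC$) this is the method of feasible interpolation, which under cryptographic
assumptions does not extend to Frege or extended Frege systems \cite{bpr,kra-pud}.

In constructive logics there is something more basic to compute. A logic has the \emph{disjunction property} (DP) if
it proves $\fii_0$ or~$\fii_1$ whenever it proves $\fii_0\lor\fii_1$. A proof system has \emph{feasible} DP if a
provable disjunct can be found in polynomial time from a proof of the disjunction. Buss and Mints~\cite{buss-mints}
established this for intuitionistic logic ($\IPC$), Buss and Pudl\'ak~\cite{buss-pud} drew conditional lower bounds
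from it, and Hrube\v s~\cite{hru} used a monotone version to get unconditional ones. Feasibility is now known for
Visser's rules~\cite{min-koj}, for many modal logics \cite{fff05,ej06}, and for a large class of intuitionistic modal
calculi~\cite{at-j}.

Does feasibility always come with DP? The natural test case is the logic~$\KP$, which extends $\IPC$ by the schema
\[(\neg\alpha\to\beta\lor\gamma)\to(\neg\alpha\to\beta)\lor(\neg\alpha\to\gamma).\]
Kreisel and Putnam~\cite{kp} introduced it in 1957 to refute \L ukasiewicz's conjecture that $\IPC$ is the only
intermediate logic with DP. The schema holds in Medvedev's logic of finite problems, and it is the characteristic axiom
of inquisitive logic~\cite{cia-roe}, where disjunctions express questions and their disjuncts are answers.

Ferrari, Fiorentini, and Fiorino~\cite{fff02} studied the complexity of DP for several intermediate logics. For $\KP$,
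the upper bound known from their extraction method is exponential time, and to our knowledge neither a better upper
bound nor any evidence of infeasibility has been found. The general theorem of Akbar Tabatabai and Jalali~\cite{at-j}
does not help, as they show that $\IPC$ is the only intermediate logic with a calculus of the required form. The
closest approach to a negative result is due to Je\v r\'abek~\cite{ej:bb}. For logics of bounded branching, he reduces
DP to a total $\mathrm{coNP}$ search problem, and shows that certain more general rules are equivalent to a case of
classical interpolation. He leaves open whether DP itself is feasible in those logics, and he does not consider~$\KP$.

We settle the problem for $\KP$: its disjunction property is $\psp$-complete, both for Frege and for extended Frege
proofs. As far as we know, this is the first intermediate logic with DP whose Frege system is shown to lack feasible DP
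under a standard complexity assumption. The result also holds for inquisitive logic. Two further theorems locate the
difficulty. First, the Kreisel--Putnam axiom gives an unconditional exponential speed-up on intuitionistic
tautologies, although the corresponding admissible rule gives none~\cite{min-koj}. Second, for disjunctions of two
negations the problem drops to classical interpolation.

The method comes from~\cite{ej:bb}. Its main idea is to attach to a proof a whole family of small closures, each of
which adds some unjustified inferences to take care of the nonconstructive axioms. Every closure defines a Boolean
assignment that satisfies the proof, and the unjustified additions are discharged afterwards. This is then played
against a translation of quantified Boolean formulas $\Phi$ for which ``$\Phi$ or not $\Phi$'' has a short proof using
the substitution rule. We need a change on each side. Our closures are indexed by sets of negated assumptions, and they
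call each other recursively, which raises the complexity to polynomial space. On the other side, we observe that two
Kreisel--Putnam axioms can do the work of the substitution rule. In~\cite{ej:bb} the gap between the two sides separates
two proof systems; here the two sides meet, and give a completeness theorem.

Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:summary} states the results. The upper bound is
proved in Section~\ref{sec:upper}, and the matching hardness in Section~\ref{sec:qbf}. We combine the two to get the
speed-up in Section~\ref{sec:mono}, treat disjunctions of negations in Section~\ref{sec:neg}, and list some questions in
Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

Indices start at~$0$, and $\two=\{0,1\}$. When truth values are substituted in a formula, $0$ and~$1$ stand for $\bot$
and~$\top$. The empty conjunction is~$\top$.

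\subsection{Intermediate logics}

See \cite{cha-zax} for background. Formulas are built from variables and $\bot$ using $\land$, $\lor$, and~$\to$, with
$\neg\alpha=(\alpha\to\bot)$ and $\top=\neg\bot$. We axiomatize $\IPC$ by modus ponens and the schemata
\begin{gather*}
\alpha\to(\beta\to\alpha),\qquad(\alpha\to(\beta\to\gamma))\to((\alpha\to\beta)\to(\alpha\to\gamma)),\\
\alpha\land\beta\to\alpha,\qquad\alpha\land\beta\to\beta,\qquad\alpha\to(\beta\to\alpha\land\beta),\qquad\bot\to\alpha,\\
\alpha\to\alpha\lor\beta,\qquad\beta\to\alpha\lor\beta,\qquad
(\alpha\to\gamma)\to((\beta\to\gamma)\to(\alpha\lor\beta\to\gamma)).
\end{gather*}
For $\CPC$, we add $\alpha\lor\neg\alpha$.

The \emph{Harrop formulas} are generated as follows: variables and $\bot$ are Harrop, conjunctions of Harrop formulas
are Harrop, and $\alpha\to\eta$ is Harrop if $\eta$ is. In particular, all negations are Harrop. A \emph{splitting
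axiom} is a formula
\[(\eta\to\beta\lor\gamma)\to(\eta\to\beta)\lor(\eta\to\gamma)\]
with $\eta$ Harrop. We call $\eta$ its \emph{guard}. The logic $\KP$ extends $\IPC$ by the splitting axioms whose guards
are negations. \emph{Inquisitive logic} $\Inq$ extends $\KP$ by the axioms $\neg\neg p\to p$ for variables~$p$
only~\cite{cia-roe}; it is not closed under substitution. We have $\IPC\subseteq\KP\subseteq\Inq\subseteq\CPC$, so by
Glivenko's theorem, all four prove the same negations.

For a finite nonempty set~$W$, the \emph{Medvedev frame} $F_W$ is the Kripke frame whose points are the nonempty subsets
of~$W$, the successors of~$T$ being the nonempty subsets of~$T$. A valuation in $F_W$ is \emph{regular} if $T\Vdash p$
exactly when $\{w\}\Vdash p$ for all $w\in T$. The next lemma is well known.

\begin{Lem}\label{lem:medv}
The theorems of\/ $\KP$ hold in $F_W$ under every valuation, and those of\/ $\Inq$ under every regular valuation.
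\end{Lem}
\begin{proof}
We have $T\Vdash\neg\alpha$ iff $\{w\}\nVdash\alpha$ for all $w\in T$. This takes care of $\neg\neg p\to p$. Let
$T\Vdash\neg\alpha\to\beta\lor\gamma$, and put $U=\{w\in T:\{w\}\nVdash\alpha\}$. The successors of~$T$ that force
$\neg\alpha$ are the nonempty subsets of~$U$. If $U$ is empty, then $T\Vdash\neg\alpha\to\beta$. Otherwise $U$ forces
$\beta$ or~$\gamma$, and $T$ accordingly forces $\neg\alpha\to\beta$ or $\neg\alpha\to\gamma$.
\end{proof}

\subsection{Proof complexity}

Let $L$ be one of the four logics above. A proof in~$L$ is a sequence of formulas, each annotated as an axiom or as
obtained from earlier ones by modus ponens. In the \emph{Frege system} $\Fr L$, the formulas are written out, and the
size of a proof is its number of symbols. In the \emph{circuit Frege system} $\CF L$, the proof is stored as a directed
acyclic graph in which equal subformulas are shared, and its size is the number of distinct subformulas. This is a
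standard presentation of extended Frege~\cite{ej09}. Below, $P$ stands for either $\mathrm F$ or $\mathrm{CF}$. The
\emph{guards of a proof} are the guards of the splitting axioms it uses.

Our constructions consist of polynomially many steps of the following kind.
\begin{Obs}\label{obs:schema}
Fix a proof of a formula $\theta$ in $\IPC$, $\KP$, or~$\CPC$. Applying substitutions to it gives linear-size proofs of
all instances of~$\theta$. Their guards are the corresponding instances of the original guards.
\end{Obs}
For example, we can turn a $\sys\CPC$ proof of~$\theta$ into an $\sys\IPC$ proof of $\neg\neg\theta$ in polynomial time,
by putting $\neg\neg$ in front of each line and filling the gaps. Similarly, any other finite choice of schematic axioms and derivable rules for $\IPC$, $\KP$, or $\CPC$ changes proof
sizes only polynomially.

\subsection{Disjunction properties}

We consider the following search problems.
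\begin{itemize}
\item $\Dec(\sys L)$: given an $\sys L$ proof of $\fii_0\lor\fii_1$, find $u<2$ such that $\fii_u\in L$.
\item $\Dec^\neg(\sys L)$: the same, where $\fii_0$ and $\fii_1$ are negations.
\item $\Itp(P)$: given a $\sys\CPC$ proof of $\alpha_0\lor\alpha_1$, where $\alpha_0$ and $\alpha_1$ have no variables
in common, find $u<2$ such that $\alpha_u$ is a tautology.
\end{itemize}
The last is the classical interpolation problem~\cite{pud}. A \emph{reduction} between such problems is a
polynomial-time map of instances such that every solution of the new instance solves the old one. Two problems are
\emph{equivalent} if each reduces to the other. A problem is \emph{$\psp$-complete} if it can be solved in polynomial
space, and the problem of evaluating closed quantified Boolean formulas (QBF) reduces to it.

\section{Summary of main results}\label{sec:summary}

The main result combines Theorems \ref{thm:upper} and~\ref{thm:hard}.
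\begin{Thm}\label{thm:main}
Let $L$ be $\KP$ or $\Inq$, and let $P$ be $\mathrm F$ or~$\mathrm{CF}$. Then $\Dec(\sys L)$ is $\psp$-complete. Given an
$\sys L$ proof of a disjunction of size~$s$ with $d$ guards, an $\sys L$ proof of one of the disjuncts can be computed
in time $2^ds^{O(1)}$.
\end{Thm}

The second result, Corollary~\ref{cor:speed}, needs no complexity assumptions.
\begin{Thm}
There are intuitionistic tautologies $\Theta_m$ with $\Fr\KP$ proofs of size $m^{O(1)}$, such that every $\CF\KP$ proof
of\/ $\Theta_m$ of size~$s$ with $d$ guards satisfies $d+\log s=\Omega\bigl((m/\log m)^{1/3}\bigr)$. In particular,
$\Fr\KP$ has exponential speed-up over $\CF\IPC$.
\end{Thm}

The third is proved as Theorem~\ref{thm:neg}.
\begin{Thm}
For $L$ and $P$ as in Theorem~\ref{thm:main}, $\Dec^\neg(\sys L)$ is equivalent to $\Itp(P)$.
\end{Thm}

\section{Disjunction property for splitting derivations}\label{sec:upper}

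It costs nothing to prove the upper bound in a more general setting. Let $H$ be a finite set of Harrop formulas. A
\emph{splitting derivation from~$H$} is a sequence of formulas each of which is an element of~$H$, an axiom of $\IPC$, a
splitting axiom, or follows from earlier ones by modus ponens. Proofs in $\KP$ are such derivations from~$\varnothing$,
and proofs in $\Inq$ are such derivations from a set of axioms $\neg\neg p\to p$.

Fix a splitting derivation $\pi$ from~$H$, and let $s$ be the total size of $\pi$ and~$H$. Let $S$ consist of $\bot$ and
all subformulas of $\pi\cup H$. Let $N\subseteq S$ be the set of guards of~$\pi$, and $d=|N|$. The \emph{local rules} are
those instances of
\begin{gather}
\alpha,\ \alpha\to\beta\ /\ \beta,\tag{R1}\\
\beta\ /\ \alpha\to\beta,\tag{R2}\\
\alpha,\ \beta\ /\ \alpha\land\beta,\qquad\alpha\land\beta\ /\ \alpha,\qquad\alpha\land\beta\ /\ \beta,\tag{R3}\\
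\alpha\ /\ \alpha\lor\beta,\qquad\beta\ /\ \alpha\lor\beta,\tag{R4}\\
\bot\ /\ \alpha\tag{R5}
\end{gather}
whose premises and conclusion all lie in~$S$. There are $O(|S|)$ of them.

We form one closure of $\pi$ for each set of guards, adding the guards as unjustified assumptions. Extending the context by
negated assumptions is natural for this logic, and it is also how exponential extraction procedures proceed
(cf.~\cite{fff02}). What matters here is that each closure stays inside the small set~$S$.

\begin{Def}\label{def:pi}
For $\Gamma\subseteq N$, define $\Pi_\Gamma\subseteq S$ by downward recursion on $|\Gamma|$ as the closure of
\begin{equation}\label{eq:gen}
\pi\cup H\cup\Gamma\cup\bigl\{(\eta\to\theta)\in S:\eta\in N\bez\Gamma,\ \theta\in\Pi_{\Gamma\cup\{\eta\}}\bigr\}
\end{equation}
under the local rules. The elements of \eqref{eq:gen} are the \emph{generators} of~$\Pi_\Gamma$.
\end{Def}

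\begin{Lem}\label{lem:struct}
Let $\Gamma\subseteq N$.
\begin{enumerate}
\item[(i)] If $\Gamma\subseteq\Delta\subseteq N$, then $\Pi_\Gamma\subseteq\Pi_\Delta$.
\item[(ii)] If $\eta\in N\cap\Pi_\Gamma$, then $\Pi_{\Gamma\cup\{\eta\}}=\Pi_\Gamma$.
\end{enumerate}
\end{Lem}
\begin{proof}
Both parts are by downward induction on~$|\Gamma|$.

(i): It suffices to show that the generators of $\Pi_\Gamma$ are in~$\Pi_\Delta$. This is clear for
$\pi\cup H\cup\Gamma$. Consider a generator $\eta\to\theta$ with $\eta\notin\Gamma$ and
$\theta\in\Pi_{\Gamma\cup\{\eta\}}$. The induction hypothesis gives $\theta\in\Pi_{\Delta\cup\{\eta\}}$. If
$\eta\notin\Delta$, then $\eta\to\theta$ is a generator of~$\Pi_\Delta$. Otherwise $\theta\in\Pi_\Delta$, and we
apply~(R2).

(ii): By (i), it suffices to show that the generators of $\Pi_{\Gamma\cup\{\eta\}}$ are in~$\Pi_\Gamma$. This is clear
for $\pi\cup H\cup\Gamma\cup\{\eta\}$. Consider a generator $\mu\to\theta$ with $\mu\notin\Gamma\cup\{\eta\}$ and
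$\theta\in\Pi_{\Gamma\cup\{\eta,\mu\}}$. By (i), $\eta\in\Pi_{\Gamma\cup\{\mu\}}$, so the induction hypothesis gives
$\theta\in\Pi_{\Gamma\cup\{\mu\}}$. Thus $\mu\to\theta$ is a generator of~$\Pi_\Gamma$.
\end{proof}

Each closure determines a Boolean assignment $v_\Gamma\colon S\to\two$, which is a finite version of Kleene's
slash~\cite{kleene} as in \cite{min-koj,ej06}. If $\theta$ is a variable or~$\bot$, put $v_\Gamma(\theta)=1$ iff
$\theta\in\Pi_\Gamma$. Let $v_\Gamma$ commute with $\land$ and~$\lor$, and put
\[v_\Gamma(\alpha\to\beta)=1\iff(\alpha\to\beta)\in\Pi_\Gamma\text{ and }v_\Gamma(\alpha)\le v_\Gamma(\beta).\]
Note that $v_\Gamma$ depends only on the set~$\Pi_\Gamma$.

\begin{Lem}\label{lem:val}
Let $\Gamma\subseteq N$ and $\theta\in S$.
\begin{enumerate}
\item[(i)] If $v_\Gamma(\theta)=1$, then $\theta\in\Pi_\Gamma$.
\item[(ii)] If $\theta\in\Pi_\Gamma$ is Harrop, then $v_\Gamma(\theta)=1$.
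\end{enumerate}
\end{Lem}
\begin{proof}
Part (i) follows by induction on~$\theta$ using (R3) and~(R4). Part (ii) is also by induction on~$\theta$. Variables and
$\bot$ are immediate, and conjunctions follow by~(R3). Let $\theta$ be $\alpha\to\eta$ with $\eta$ Harrop. If
$v_\Gamma(\alpha)=1$, then $\alpha\in\Pi_\Gamma$ by~(i), hence $\eta\in\Pi_\Gamma$ by~(R1), hence $v_\Gamma(\eta)=1$.
\end{proof}

The main point is that part (ii) holds for all formulas.

\begin{Lem}\label{lem:prime}
If $\theta\in\Pi_\Gamma$, then $v_\Gamma(\theta)=1$. Consequently, $\beta\lor\gamma\in\Pi_\Gamma$ implies
$\beta\in\Pi_\Gamma$ or $\gamma\in\Pi_\Gamma$.
\end{Lem}
\begin{proof}
The second statement follows from the first by Lemma~\ref{lem:val}\,(i). We prove the first by downward induction
on~$|\Gamma|$, writing $v=v_\Gamma$.

If $\Pi_\Gamma$ contains some $\eta\in N\bez\Gamma$, then $\Pi_\Gamma=\Pi_{\Gamma\cup\{\eta\}}$ by
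Lemma~\ref{lem:struct}\,(ii), and the induction hypothesis applies. If $\bot\in\Pi_\Gamma$, then $\Pi_\Gamma=S$ by~(R5),
and $v$ is constantly~$1$. In the remaining case, Lemma~\ref{lem:val}\,(i) gives
\begin{equation}\label{eq:zero}
v(\bot)=0,\qquad v(\eta)=0\quad\text{for all }\eta\in N\bez\Gamma.
\end{equation}

Put $V=\{\theta\in S:v(\theta)=1\}$, so that $V\subseteq\Pi_\Gamma$. The set $V$ is closed under (R1), (R3), and (R4) by
the definition of~$v$. It is closed under (R2) because $\Pi_\Gamma$ is, and under (R5) because $\bot\notin V$. We
therefore only need to show that $V$ contains the generators of~$\Pi_\Gamma$. It contains $H\cup\Gamma$ by
Lemma~\ref{lem:val}\,(ii), and the generators $\eta\to\theta$ with $\eta\in N\bez\Gamma$ by~\eqref{eq:zero}. As $V$ is
closed under (R1), it remains to deal with the axioms in~$\pi$.

Suppose a line of~$\pi$ has the form $\alpha_0\to(\dots\to(\alpha_{k-1}\to\beta)\cdots)$, and that
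\begin{equation}\label{eq:horn}
\alpha_0,\dots,\alpha_{k-1}\in V\implies\beta\in V.
\end{equation}
Then the line is in~$V$. Indeed, let $\tau_j$ be the line with its first $j$ antecedents removed. If
$\alpha_0,\dots,\alpha_{j-1}\in V$, then $\tau_j\in\Pi_\Gamma$ by~(R1), and $\tau_j\in V$ follows by downward induction
on~$j$.

For the axioms of $\IPC$, condition \eqref{eq:horn} is immediate. In the second and the last schema we take $k=3$ and use
closure of $V$ under~(R1), and in $\bot\to\alpha$ we use~\eqref{eq:zero}.

For a splitting axiom, assume $(\eta\to\beta\lor\gamma)\in V$. We have to show that $\eta\to\beta$ or $\eta\to\gamma$ is
in~$V$. If $\eta\in\Gamma$, then $\eta\in V$, hence $\beta\in V$ or $\gamma\in V$, and we apply~(R2). If
$\eta\notin\Gamma$, then $\beta\lor\gamma\in\Pi_{\Gamma\cup\{\eta\}}$ by Lemma~\ref{lem:struct}\,(i) and~(R1). By the
induction hypothesis, $\Pi_{\Gamma\cup\{\eta\}}$ contains one of the disjuncts, say~$\beta$. Then $\eta\to\beta$ is one of
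the generators already shown to be in~$V$.
\end{proof}

Next we discharge the added assumptions.

\begin{Lem}\label{lem:sound}
In time $2^ds^{O(1)}$, we can compute all the sets $\Pi_\Gamma$, and extend $\pi$ to a splitting derivation from~$H$
that contains $\bigwedge\Gamma\to\theta$ for all $\Gamma\subseteq N$ and $\theta\in\Pi_\Gamma$. The extension uses no
new splitting axioms.
\end{Lem}
\begin{proof}
Process the sets $\Gamma$ in order of decreasing size, and the elements of $\Pi_\Gamma$ in the order in which they are
generated. The formulas $\bigwedge\Gamma\to\theta$ for $\theta\in\pi\cup H\cup\Gamma$ have short derivations from
$\pi\cup H$. For a generator $\eta\to\theta$, we have already derived $\bigwedge(\Gamma\cup\{\eta\})\to\theta$.
Rearranging the conjunction gives $\bigwedge\Gamma\to(\eta\to\theta)$. Each local rule is derivable in $\IPC$, also under
the hypothesis $\bigwedge\Gamma$. There are at most $2^d|S|$ steps, and each has size polynomial in~$s$ in either
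measure, by Observation~\ref{obs:schema}.
\end{proof}

\begin{Thm}\label{thm:upper}
Given a splitting derivation $\pi$ of $\fii_0\lor\fii_1$ from~$H$, we can find in polynomial space $u<2$ such that
$\fii_u$ is derivable from~$H$ in $\IPC$ extended by the splitting axioms of~$\pi$. Such a derivation can be computed in
time $2^ds^{O(1)}$.
\end{Thm}
\begin{proof}
Since $\fii_0\lor\fii_1\in\Pi_\varnothing$, Lemma~\ref{lem:prime} gives $u$ with $\fii_u\in\Pi_\varnothing$.
Lemma~\ref{lem:sound} provides a derivation of $\top\to\fii_u$, hence of~$\fii_u$.

To save space, compute $\Pi_\Gamma$ recursively. For each $\eta\in N\bez\Gamma$ in turn, compute
$\Pi_{\Gamma\cup\{\eta\}}$, record the generators it contributes, and release the memory. Then close the generators under
the local rules. The recursion has depth at most $d+1$, and each level uses polynomial space.
\end{proof}

For $d=0$ this is the familiar feasible DP of intuitionistic logic under Harrop assumptions. Notice that the algorithm
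never decides provability in~$\KP$.

\section{Quantified Boolean formulas}\label{sec:qbf}

We now show that the recursion in Definition~\ref{def:pi} can evaluate an arbitrary QBF. With
Section~\ref{sec:mono} in mind, we allow free variables. Let
\[\Phi=Q_0x_0\dots Q_{n-1}x_{n-1}\,M,\qquad n\ge1,\]
where $M$ is built by $\land$ and $\lor$ from $\bot$, $\top$, the literals $x_i$ and $\neg x_i$, and \emph{parameters}
$p_j$, $j<k$. Thus $\Phi$ computes a monotone function of $a\in\two^k$. Let $\Phi_i$ be $\Phi$ with the first $i$
quantifiers removed.

The \emph{dual} $\Phi^\du$ is obtained by exchanging $\forall$ with~$\exists$, $\land$ with~$\lor$, $\bot$ with~$\top$,
and $x_i$ with~$\neg x_i$, and by replacing each $p_j$ with a new parameter~$p'_j$. If $\bar a$ denotes the bitwise
complement of~$a$, then $\Phi^\du(\bar a)$ is true iff $\Phi(a)$ is false.

\begin{Def}\label{def:tr}
Take variables $y_i^b$ for $i<n$ and $b<2$, and put
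\[\ell_i^b=\neg y_i^b,\qquad\delta_i=\ell_i^0\lor\ell_i^1,\qquad
Z_i=\bigvee_{h<i}(\ell_h^0\land\ell_h^1)\lor\bigvee_{i\le h<n}\delta_h\quad(1\le i\le n).\]
Let $A^\Phi_n$ be $M$ with each literal $x_i$ replaced by~$\ell_i^1$, and each literal $\neg x_i$ by~$\ell_i^0$. For
$i<n$, put
\[A^\Phi_i=\begin{cases}
\delta_i\to A^\Phi_{i+1},&Q_i=\forall,\\
(A^\Phi_{i+1}\to Z_{i+1})\to(\ell_i^0\to Z_{i+1})\lor(\ell_i^1\to Z_{i+1}),&Q_i=\exists.
\end{cases}\]
Finally, let $A^\Phi=A^\Phi_0$ and
\[\Theta^\Phi=\bigwedge_{j<k}(p_j\lor p'_j)\to A^\Phi\lor A^{\Phi^\du}.\]
\end{Def}

The formula $\ell_i^b$ says that $x_i$ has received the value~$b$. This is a variant of the translation
in~\cite{ej:bb}, whose ancestry goes back to Statman~\cite{statman}. The existential clause there would read
$(\ell_i^0\to A^\Phi_{i+1})\lor(\ell_i^1\to A^\Phi_{i+1})$, which gives small circuits but large formulas. We avoid the
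duplication by a device from \v Svejdar~\cite{svejdar}, so that $A^\Phi$ has size $O(|\Phi|+n^2)$. In place of the fresh
variables used for this purpose in intuitionistic logic, we put the formulas~$Z_i$, which also work in $\Inq$. Encoding
partial assignments by points of a Medvedev frame, as we do below, is similar to~\cite{gri-cia}.

If $Q_i=\exists$, then
\begin{equation}\label{eq:ex}
(\ell_i^0\to A^\Phi_{i+1})\lor(\ell_i^1\to A^\Phi_{i+1})\to A^\Phi_i
\end{equation}
is an instance of a fixed theorem of~$\IPC$.

\begin{Lem}\label{lem:true}
If $\Phi(a)$ is true, then $\IPC$ proves $\bigwedge_{a_j=1}p_j\to A^\Phi$.
\end{Lem}
\begin{proof}
We show by downward induction on~$i$ that if $c\in\two^i$ and $\Phi_i(a,c)$ is true, then $A^\Phi_i$ follows in $\IPC$
from $\{p_j:a_j=1\}\cup\{\ell_h^{c_h}:h<i\}$. For $i=n$, use induction on the monotone formula~$A_n^\Phi$. If
$Q_i=\forall$, the induction hypothesis gives $\ell_i^b\to A^\Phi_{i+1}$ for both~$b$. If $Q_i=\exists$, it gives this for
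some~$b$, and we apply~\eqref{eq:ex}.
\end{proof}

\begin{Lem}\label{lem:false}
If $\Phi(a)$ is false, then $A^\Phi(a)\notin\Inq$.
\end{Lem}
\begin{proof}
Substituting $a$ in~$M$, we may assume that there are no parameters. Let $W=\{(i,b):i<n,\ b<2\}$. Take the regular
valuation in~$F_W$ that makes $y_i^b$ true in the singleton $\{(i,b)\}$ and in no other singleton. Then
\[T\Vdash\ell_i^b\iff(i,b)\notin T.\]
For $c\in\two^i$, $i\le n$, put $T_c=W\bez\{(h,c_h):h<i\}$. This set is nonempty. We have $T_{c'}\subseteq T_c$ iff $c'$
extends~$c$, and
\begin{equation}\label{eq:z}
T\nVdash Z_i\iff T\supseteq T_c\text{ for some }c\in\two^i.
\end{equation}
We show by downward induction on~$i$ that $T_c\nVdash A^\Phi_i$ whenever $c\in\two^i$ and $\Phi_i(c)$ is false. By
Lemma~\ref{lem:medv}, the case $i=0$ gives the result.

For $i=n$, the point $T_c$ forces $\ell_h^b$ iff $b=c_h$, and $A^\Phi_n$ is a monotone combination of these formulas.

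If $Q_i=\forall$, choose $b$ such that $\Phi_{i+1}(cb)$ is false. The successor $T_{cb}$ of~$T_c$ forces $\delta_i$, and
it does not force~$A^\Phi_{i+1}$.

If $Q_i=\exists$, neither $T_{c0}$ nor $T_{c1}$ forces~$A^\Phi_{i+1}$. By~\eqref{eq:z}, a successor of $T_c$ that does
not force $Z_{i+1}$ includes $T_{c0}$ or~$T_{c1}$, so it does not force~$A^\Phi_{i+1}$ either. Thus
$T_c\Vdash A^\Phi_{i+1}\to Z_{i+1}$. On the other hand, for both~$b$, the point $T_{cb}$ forces $\ell_i^b$ but not
$Z_{i+1}$, whence $T_c\nVdash\ell_i^b\to Z_{i+1}$. It follows that $T_c\nVdash A_i^\Phi$.
\end{proof}

The corresponding disjunctions in~\cite{ej:bb} are proved by substituting both truth values in the induction hypothesis.
We instead assume each value in turn, and pull the disjunction out of the assumption.

\begin{Lem}\label{lem:dich}
Given $\Phi$, we can construct in polynomial time a $\Fr\KP$ proof of\/ $\Theta^\Phi$ whose guards are the $2n$
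formulas~$\ell_i^b$.
\end{Lem}
\begin{proof}
Put $\Delta_i=\bigwedge_{j<k}(p_j\lor p'_j)\land\bigwedge_{h<i}\delta_h$. For $i=n,\dots,0$, we derive
\begin{equation}\label{eq:ind}
\Delta_i\to A^\Phi_i\lor A^{\Phi^\du}_i.
\end{equation}

For $i=n$, we derive from $\Delta_n$ the disjunction of the translations of $M'$ and of its dual, for each subformula $M'$
of~$M$. For literals and parameters, this is a conjunct of~$\Delta_n$ up to order, and for constants it is trivial. The
steps for $\land$ and $\lor$ use instances of the intuitionistic theorem
$(q\lor q')\land(r\lor r')\to(q\land r)\lor(q'\lor r')$.

For the step from $i+1$ to~$i$, we use the formula
\begin{equation}\label{eq:key}
(\neg y\lor\neg y'\to q\lor r)\to\bigl((\neg y\to q)\lor(\neg y'\to q)\bigr)\lor(\neg y\lor\neg y'\to r).
\end{equation}
It has a $\KP$ proof with guards $\neg y$ and~$\neg y'$. Indeed, two splitting axioms turn its premise into
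\[\bigl((\neg y\to q)\lor(\neg y\to r)\bigr)\land\bigl((\neg y'\to q)\lor(\neg y'\to r)\bigr),\]
and either one of the two implications with conclusion~$q$ holds, or both implications with conclusion~$r$ hold.

By symmetry, assume $Q_i=\exists$. From \eqref{eq:ind} for $i+1$, we get
$\Delta_i\to(\delta_i\to A^\Phi_{i+1}\lor A^{\Phi^\du}_{i+1})$. An instance of \eqref{eq:key} yields
\[\Delta_i\to\bigl((\ell_i^0\to A^\Phi_{i+1})\lor(\ell_i^1\to A^\Phi_{i+1})\bigr)\lor(\delta_i\to A^{\Phi^\du}_{i+1}).\]
The last disjunct is $A^{\Phi^\du}_i$, so \eqref{eq:ind} follows by~\eqref{eq:ex}. The proof has polynomially many steps,
each of polynomial size by Observation~\ref{obs:schema}.
\end{proof}

\begin{Thm}\label{thm:hard}
Given a closed QBF $\Phi$ with $n$ quantifiers, we can construct in polynomial time a $\Fr\KP$ proof of a disjunction
$\fii_0\lor\fii_1$ with $2n$ guards, such that for every set $L$ with $\IPC\subseteq L\subseteq\Inq$,
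\[\fii_u\in L\iff u\text{ is the truth value of }\Phi.\]
Consequently, $\Dec(\sys\KP)$ and $\Dec(\sys\Inq)$ are $\psp$-complete.
\end{Thm}
\begin{proof}
Put $\Phi$ in the form above, and take $\fii_0=A^{\Phi^\du}$ and $\fii_1=A^\Phi$. The proof is given by
Lemma~\ref{lem:dich}, and the equivalence by Lemmas \ref{lem:true} and~\ref{lem:false}. A $\Fr\KP$ proof is also a proof
in the other three systems. The matching upper bound is Theorem~\ref{thm:upper}.
\end{proof}

\begin{Cor}\label{cor:cond}
Let $L$ be $\KP$ or $\Inq$.
\begin{enumerate}
\item[(i)] $\sys L$ has feasible DP if and only if\/ $\mathrm P=\psp$.
\item[(ii)] Unless $\np=\psp$, there is no polynomial $q$ such that whenever a disjunction has a $\Fr\KP$ proof of
size~$s$, one of its disjuncts has an $\sys L$ proof of size at most $q(s)$.
\item[(iii)] Unless 3-SAT on $n$ variables can be solved in time $2^{o(n)}$, the problem $\Dec(\sys L)$ cannot be solved
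in time $2^{o(d)}s^{O(1)}$.
\end{enumerate}
\end{Cor}
\begin{proof}
Part (i) is immediate. If $q$ is as in (ii), a closed QBF $\Phi$ is true iff $A^\Phi$ has a proof of polynomial size,
which is an $\np$ condition. For (iii), apply Theorem~\ref{thm:hard} to the existential closure of a 3-CNF.
\end{proof}

\begin{Rem}
Part (ii) holds, with the same proof, when the disjunct may be proved in any fixed Cook--Reckhow proof system for~$L$.
Also, Medvedev's logic lies between $\KP$ and $\Inq$~\cite{cia-roe}. Thus Theorem~\ref{thm:hard} applies to every
calculus that includes $\Fr\KP$ and is sound for Medvedev's logic.
\end{Rem}

\section{Monotone circuits and speed-up}\label{sec:mono}

The closures of Section~\ref{sec:upper} depend monotonically on the assumptions. Following Hrube\v s~\cite{hru}, we can
therefore replace complexity hypotheses by monotone circuit lower bounds. For $d=0$, the next theorem is a form of his
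monotone interpolation.

\begin{Thm}\label{thm:mono}
Let $\Phi$ be as in Section~\ref{sec:qbf}. Then $\Theta^\Phi$ is an intuitionistic tautology. If it has a $\CF\KP$ proof
of size~$s$ with $d$ guards, then the function $a\mapsto\Phi(a)$ has a monotone circuit of size $O(2^ds^2)$.
\end{Thm}
\begin{proof}
For $a\in\two^k$, put
\[H_a=\{p_j:a_j=1\}\cup\{p'_j:a_j=0\},\qquad H^+_a=H_a\cup\{p'_j:j<k\}.\]
The premise of $\Theta^\Phi$ is intuitionistically equivalent to $\bigvee_a\bigwedge H_a$. For each~$a$, one of $\Phi(a)$
and $\Phi^\du(\bar a)$ is true, so $H_a$ implies $A^\Phi$ or $A^{\Phi^\du}$ by Lemma~\ref{lem:true}. Thus
$\Theta^\Phi\in\IPC$.

Let $\pi$ be the given proof. We may regard it as a derivation from $H=H_a$ or from $H=H^+_a$, and we write $\Pi^H_\Gamma$
for the resulting closures. The set $S$ is the same in all cases, and $\Pi^H_\Gamma$ grows with~$H$ by downward induction
on~$|\Gamma|$. We claim that
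\begin{equation}\label{eq:itp}
\Phi(a)\text{ is true}\iff A^\Phi\in\Pi^{H^+_a}_\varnothing.
\end{equation}

Assume the right-hand side. By Lemma~\ref{lem:sound}, $A^\Phi$ is derivable in $\KP$ from~$H^+_a$. Substitute $a_j$ for
$p_j$ and $\top$ for~$p'_j$. All the assumptions become~$\top$, and $A^\Phi$ does not contain~$p'_j$, so
$A^\Phi(a)\in\KP$. By Lemma~\ref{lem:false}, $\Phi(a)$ is true.

Conversely, let $\Phi(a)$ be true. The premise of $\Theta^\Phi$ is in $\Pi^{H_a}_\varnothing$ by (R3) and~(R4). By (R1)
and Lemma~\ref{lem:prime}, this set contains $A^\Phi$ or~$A^{\Phi^\du}$. In the second case, Lemma~\ref{lem:sound} and the
substitution of $a$ for $\vec p$ and $\bar a$ for~$\vec p\,'$ would give $A^{\Phi^\du}(\bar a)\in\KP$. This contradicts
Lemma~\ref{lem:false}, as $\Phi^\du(\bar a)$ is false. Hence
$A^\Phi\in\Pi^{H_a}_\varnothing\subseteq\Pi^{H^+_a}_\varnothing$.

It remains to compute the right-hand side of~\eqref{eq:itp}. For $\Gamma\subseteq N$, $\theta\in S$, and $t\le|S|$,
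introduce a gate $g_{\Gamma,\theta,t}$ expressing that $\theta$ follows from the generators of $\Pi^{H^+_a}_\Gamma$ in
at most $t$ rounds of local rules. The closure is complete after $|S|$ rounds. By~\eqref{eq:gen}, each
$g_{\Gamma,\theta,0}$ is a constant, an input~$a_j$, or a gate $g_{\Gamma\cup\{\eta\},\theta',|S|}$. Each further round
takes $O(|S|)$ binary conjunctions and disjunctions, as there are $O(|S|)$ local rules. This gives $O(2^d|S|^2)$ gates
in total.
\end{proof}

Let $\kappa=\lfloor\frac14(m/\log m)^{2/3}\rfloor$. Alon and Boppana~\cite{ab} proved that monotone circuits deciding
whether a graph on $m$ vertices has a clique of size~$\kappa$ require size $2^{\Omega((m/\log m)^{1/3})}$. This function
of the edge variables $p_{\{u,w\}}$ is computed by the QBF
\[\exists\vec x\,\Bigl(\bigwedge_{i<\kappa}\bigvee_{u<m}x_{i,u}
\land\bigwedge_{i<i'<\kappa}\bigwedge_{u<m}(\neg x_{i,u}\lor\neg x_{i',u})
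\land\bigwedge_{i<i'<\kappa}\bigwedge_{u\ne w}(\neg x_{i,u}\lor\neg x_{i',w}\lor p_{\{u,w\}})\Bigr).\]
Let $\Theta_m$ be $\Theta^\Phi$ for this~$\Phi$. Lemma~\ref{lem:dich} and Theorem~\ref{thm:mono} give:

\begin{Cor}\label{cor:speed}
The intuitionistic tautologies $\Theta_m$ have $\Fr\KP$ proofs of size $m^{O(1)}$, but every $\CF\KP$ proof of\/
$\Theta_m$ of size~$s$ with $d$ guards satisfies $d+\log s=\Omega\bigl((m/\log m)^{1/3}\bigr)$.
\end{Cor}

\begin{Rem}
Harrop's rule $\neg\alpha\to\beta\lor\gamma\ /\ (\neg\alpha\to\beta)\lor(\neg\alpha\to\gamma)$ is admissible in~$\IPC$,
and by~\cite{min-koj}, adding it to $\Fr\IPC$ shortens proofs at most polynomially. The axiom is more powerful because it
can be used under the hypotheses $\Delta_i$ in~\eqref{eq:ind}.
\end{Rem}

\section{Disjunctions of negations}\label{sec:neg}

The disjuncts in Theorem~\ref{thm:hard} are themselves built from many nested disjunctions. At the other extreme, both
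disjuncts may be negations, which in inquisitive logic means that they are ordinary statements. The problem then has the
complexity of classical interpolation, much like the rules studied in~\cite{ej:bb}.

\begin{Thm}\label{thm:neg}
If $L$ is $\KP$ or $\Inq$, then $\Dec^\neg(\sys L)$ is equivalent to $\Itp(P)$.
\end{Thm}

Recall that $L$ proves a negation iff it is a classical tautology. The theorem therefore follows from the next two
lemmas.

\begin{Lem}
Given an $\sys\Inq$ proof of $\neg\psi_0(\vec p)\lor\neg\psi_1(\vec p)$, we can construct in polynomial time a
$\sys\CPC$ proof of $\neg\psi_0(\vec p^{\,0})\lor\neg\psi_1(\vec p^{\,1})$, where $\vec p^{\,0}$ and $\vec p^{\,1}$ are
disjoint lists of variables.
\end{Lem}
\begin{proof}
We describe forcing in the three-point frame $F_{\two}$ by classical formulas. For $u<2$, let $\theta^u$ be $\theta$ with
each variable $p$ renamed to~$p^u$. Define $\theta^\rt$ by $p^\rt=p^0\land p^1$ and $\bot^\rt=\bot$, commuting with
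$\land$ and~$\lor$, and with
\[(\alpha\to\beta)^\rt=(\alpha^\rt\to\beta^\rt)\land(\alpha\to\beta)^0\land(\alpha\to\beta)^1.\]
The size of $\theta^\rt$ is at most quadratic in that of~$\theta$. By induction on~$\theta$, we construct short classical
proofs of
\begin{equation}\label{eq:pers}
\theta^\rt\to\theta^0\land\theta^1.
\end{equation}

We now derive $\theta^\rt$ for each line $\theta$ of the given proof. Modus ponens is clearly preserved, and
$(\neg\neg p\to p)^\rt$ is a tautology of constant size. Any other axiom is an instance $\sigma(\chi)$ of one of finitely
many theorems $\chi(\vec q)$ of~$\KP$. Define $\chi^*$ like $\chi^\rt$, but treating each $q^\rt$ as a new variable. By
Lemma~\ref{lem:medv},
\[\bigwedge_q(q^\rt\to q^0\land q^1)\to\chi^*\]
is a classical tautology. Substitute $\sigma(q)^\rt$, $\sigma(q)^0$, and $\sigma(q)^1$ for $q^\rt$, $q^0$, and~$q^1$. The
premise then follows from~\eqref{eq:pers}, and the conclusion is $\sigma(\chi)^\rt$.

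The last line gives $(\neg\psi_0)^\rt\lor(\neg\psi_1)^\rt$, and we finish by~\eqref{eq:pers}.
\end{proof}

\begin{Lem}
Given a $\sys\CPC$ proof of $\alpha_0\lor\alpha_1$, where $\alpha_0$ and $\alpha_1$ have no variables in common, we can
construct in polynomial time a $\sys\KP$ proof of $G=\neg\neg\alpha_0\lor\neg\neg\alpha_1$.
\end{Lem}
\begin{proof}
Let $\rho$ be the given proof. Substituting $\bot$ for any other variables, we may assume that each variable $x$
of~$\rho$ occurs in exactly one~$\alpha_u$. For such~$x$, put
\[T_x=\neg\neg(\alpha_u\lor x),\qquad F_x=\neg\neg(\alpha_u\lor\neg x).\]
These say that $x$ is true, respectively false, in all counterexamples to~$\alpha_u$. Extend the notation to all formulas
by the usual double-rail translation: $T_\bot=\bot$, $F_\bot=\top$, and
\begin{align*}
T_{\beta\land\gamma}&=T_\beta\land T_\gamma,&T_{\beta\lor\gamma}&=T_\beta\lor T_\gamma,&
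T_{\beta\to\gamma}&=F_\beta\lor T_\gamma,\\
F_{\beta\land\gamma}&=F_\beta\lor F_\gamma,&F_{\beta\lor\gamma}&=F_\beta\land F_\gamma,&
F_{\beta\to\gamma}&=T_\beta\land F_\gamma.
\end{align*}
Let $\Delta=\bigwedge_x(T_x\lor F_x)$. By induction on subformulas $\theta$ of~$\rho$, we construct short $\IPC$ proofs of
\begin{gather}
\Delta\to T_\theta\lor F_\theta,\label{eq:tot}\\
T_\theta\land F_\theta\to G,\label{eq:con}
\end{gather}
and, when $\theta$ is a subformula of~$\alpha_u$, also of
\begin{equation}\label{eq:cor}
T_\theta\to\neg\neg(\alpha_u\lor\theta),\qquad F_\theta\to\neg\neg(\alpha_u\lor\neg\theta).
\end{equation}
The base case of \eqref{eq:con} is $T_x\land F_x\to\neg\neg\alpha_u$. All the steps are instances of finitely many
intuitionistic theorems.

Next we derive $\Delta\to T_\theta\lor G$ for each line $\theta$ of~$\rho$. Let $\theta=\sigma(\chi)$ be an instance of an
axiom schema $\chi(\vec q)$. Then
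\[\bigwedge_q\bigl(T_{\sigma(q)}\lor F_{\sigma(q)}\bigr)\to T_\theta\]
is an instance of a fixed intuitionistic theorem, because every choice of disjuncts in the premise corresponds to an
assignment, and every assignment satisfies~$\chi$. Now use~\eqref{eq:tot}. For modus ponens, $T_\beta$ and
$F_\beta\lor T_\gamma$ imply $T_\gamma\lor G$ by~\eqref{eq:con}. The last line gives
$\Delta\to T_{\alpha_0}\lor T_{\alpha_1}\lor G$, so by~\eqref{eq:cor} we obtain $\Delta\to G$.

It remains to remove the conjuncts of~$\Delta$. From $\rho$ we get a short $\IPC$ proof of
$\neg\neg(\alpha_0\lor\alpha_1)$. It is thus enough to prove, for each variable~$x$,
\begin{equation}\label{eq:elim}
\neg\neg(\alpha_0\lor\alpha_1)\to\bigl((T_x\lor F_x\to G)\to G\bigr).
\end{equation}
By symmetry, let $x$ occur in~$\alpha_0$. We argue in~$\KP$, assuming the two premises. For each $\mu\in\{T_x,F_x\}$, a
splitting axiom with guard~$\mu$ gives
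\[(\mu\to\neg\neg\alpha_0)\lor(\mu\to\neg\neg\alpha_1).\]
Suppose the second disjunct holds for some~$\mu$. Then $\neg\alpha_1$ implies $\neg\neg\alpha_0$, hence $\mu$, hence
$\neg\neg\alpha_1$. So $\neg\neg\alpha_1$ holds. Otherwise we have $T_x\lor F_x\to\neg\neg\alpha_0$. Since
$\neg\neg(x\lor\neg x)$ implies $\neg\neg(T_x\lor F_x)$, this gives $\neg\neg\alpha_0$. The argument is schematic in
$\alpha_0$, $\alpha_1$, and~$x$, so \eqref{eq:elim} has a short proof by Observation~\ref{obs:schema}.
\end{proof}

\begin{Rem}
Bonet, Pitassi, and Raz~\cite{bpr} showed that feasible interpolation for classical Frege would give polynomial-size
circuits for factoring Blum integers. By Theorem~\ref{thm:neg}, the same follows if $\Fr\KP$ has feasible DP for
disjunctions of negations alone.
\end{Rem}

\section{Conclusion}\label{sec:concl}

We have determined the complexity of the disjunction property for the Frege and extended Frege systems of the
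Kreisel--Putnam logic and of inquisitive logic. Unless $\mathrm P=\psp$, a logic can have DP, be axiomatized over $\IPC$
by a single short schema, and still give no efficient way of finding a provable disjunct. For $\KP$, the assumption cannot
be dropped without separating $\mathrm P$ from $\psp$, by Corollary~\ref{cor:cond}\,(i). Other logics might behave worse.

\begin{Que}
Is there a finitely axiomatizable intermediate logic with DP for which $\Dec(\Fr L)$ is $\mathrm{EXP}$-hard?
\end{Que}

Corollary~\ref{cor:speed} shows unconditionally that splitting axioms are expensive to remove from a proof altogether. It
says nothing about the cost of passing from a disjunction to a disjunct within~$\KP$, where we only have the conditional
bound of Corollary~\ref{cor:cond}\,(ii).

\begin{Que}
Can one prove, with no assumptions, that some disjunctions have polynomial-size $\CF\KP$ proofs while neither disjunct
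does?
\end{Que}

Finally, our upper bound depends on all the closures lying within the subformulas of the proof, which the substitution
rule does not respect.

\begin{Que}
What is the complexity of DP in the substitution Frege system for~$\KP$?
\end{Que}

\begin{thebibliography}{99}
\bibitem{at-j} A. Akbar Tabatabai and R. Jalali, \emph{Universal proof theory: Feasible admissibility in intuitionistic
modal logics}, arXiv:2209.08911.
\bibitem{ab} N. Alon and R. B. Boppana, \emph{The monotone circuit complexity of Boolean functions}, Combinatorica 7
(1987), 1--22.
\bibitem{bpr} M. L. Bonet, T. Pitassi, and R. Raz, \emph{On interpolation and automatization for Frege systems}, SIAM J.
Comput. 29 (2000), 1939--1967.
\bibitem{buss-mints} S. R. Buss and G. Mints, \emph{The complexity of the disjunction and existential properties in
intuitionistic logic}, Ann. Pure Appl. Logic 99 (1999), 93--104.
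\bibitem{buss-pud} S. R. Buss and P. Pudl\'ak, \emph{On the computational content of intuitionistic propositional proofs},
Ann. Pure Appl. Logic 109 (2001), 49--64.
\bibitem{cha-zax} A. Chagrov and M. Zakharyaschev, \emph{Modal logic}, Oxford University Press, 1997.
\bibitem{cia-roe} I. Ciardelli and F. Roelofsen, \emph{Inquisitive logic}, J. Philos. Logic 40 (2011), 55--94.
\bibitem{fff02} M. Ferrari, C. Fiorentini, and G. Fiorino, \emph{On the complexity of disjunction and explicit
definability properties in some intermediate logics}, in: LPAR 2002, Lecture Notes in Computer Science 2514, Springer,
2002, 175--189.
\bibitem{fff05} M. Ferrari, C. Fiorentini, and G. Fiorino, \emph{On the complexity of the disjunction property in
intuitionistic and modal logics}, ACM Trans. Comput. Logic 6 (2005), 519--538.
\bibitem{gri-cia} G. Grilletti and I. Ciardelli, \emph{Complexity of the model checking problem for inquisitive
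propositional and modal logic}, preprint, 2024.
\bibitem{hru} P. Hrube\v s, \emph{A lower bound for intuitionistic logic}, Ann. Pure Appl. Logic 146 (2007), 72--90.
\bibitem{ej06} E. Je\v r\'abek, \emph{Frege systems for extensible modal logics}, Ann. Pure Appl. Logic 142 (2006),
366--379.
\bibitem{ej09} E. Je\v r\'abek, \emph{Substitution Frege and extended Frege proof systems in non-classical logics}, Ann.
Pure Appl. Logic 159 (2009), 1--48.
\bibitem{ej:bb} E. Je\v r\'abek, \emph{On the proof complexity of logics of bounded branching}, Ann. Pure Appl. Logic 174
(2023), 103181; arXiv:2004.11282.
\bibitem{kleene} S. C. Kleene, \emph{Disjunction and existence under implication in elementary intuitionistic formalisms},
J. Symbolic Logic 27 (1962), 11--18.
\bibitem{kra-pud} J. Kraj\'\i\v cek and P. Pudl\'ak, \emph{Some consequences of cryptographical conjectures for $S^1_2$ and
EF}, Inform. and Comput. 140 (1998), 82--94.
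\bibitem{kp} G. Kreisel and H. Putnam, \emph{Eine Unableitbarkeitsbeweismethode f\"ur den intuitionistischen
Aussagenkalk\"ul}, Arch. Math. Logik Grundlagenforsch. 3 (1957), 74--78.
\bibitem{min-koj} G. Mints and A. Kojevnikov, \emph{Intuitionistic Frege systems are polynomially equivalent}, Zap. Nauchn.
Sem. POMI 316 (2004), 129--146.
\bibitem{pud} P. Pudl\'ak, \emph{On reducibility and symmetry of disjoint NP pairs}, Theoret. Comput. Sci. 295 (2003),
323--339.
\bibitem{statman} R. Statman, \emph{Intuitionistic propositional logic is polynomial-space complete}, Theoret. Comput. Sci.
9 (1979), 67--72.
\bibitem{svejdar} V. \v Svejdar, \emph{On the polynomial-space completeness of intuitionistic propositional logic}, Arch.
Math. Logic 42 (2003), 711--716.
\end{thebibliography}

\end{document}
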